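# The integral Chow ring of the stack of hyperelliptic curves in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integral Chow ring of the stack $\mathcal H_g$ of smooth hyperelliptic curves for every genus $g\ge2$ over every field, including fields of characteristic $2$. The presentations of Edidin–Fulghesu and Di Lorenzo hold exactly when the characteristic does not divide $g(g+1)(2g+1)$. In the remaining characteristics the Frobenius morphism produces new relations, and we determine all of them. In particular, we compute $A^*(\mathcal M_2)$ in characteristic $2$, answering a question of Bertin, and we correct the accepted presentation in characteristic $5$.

## 1. Introduction

Let $g\ge 2$ and $n=g+1$, and let $k$ be a field of characteristic $p\ge0$. An object of $\mathcal H_g$ over a $k$-scheme $S$ is a finite flat double cover $\pi\colon C\to P$, where $C/S$ is a smooth curve of genus $g$ and $P/S$ is a smooth conic. See [LK] for equivalent definitions; in particular $\mathcal H_2=\mathcal M_2$.

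The line bundle $L=(\pi_*\mathcal O_C/\mathcal O_P)^{-1}$ has relative degree $n$. Write $\omega=\omega_{P/S}$, and write $H^0$ for pushforward to $S$.

For **even** $g$, let $c_i=c_i(H^0(L\otimes\omega^{g/2}))$ and put
$$R=\mathbb Z[c_1,c_2],\qquad \sigma=c_1,\qquad \delta=c_1^2-4c_2,$$
$$I_0=\bigl(2(2g+1)c_1,\ g(g-1)c_1^2-4g(g+1)c_2\bigr).$$

For **odd** $g$, let $\tau=c_1(H^0(L\otimes\omega^{n/2}))$ and $c_i=c_i(H^0(\omega^{-1}))$, and put
$$R=\mathbb Z[\tau,c_2,c_3]/(2c_3),\qquad \sigma=2\tau,\qquad \delta=-c_2,$$
$$I_0=\bigl(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2\bigr).$$

### 1.1. Previous results

The presentation
$$A^*(\mathcal H_g)=R/I_0 \tag{1}$$
is due to Vistoli [V] for $g=2$ and to Edidin and Fulghesu [EF] for even $g$. For odd $g$ it is due to Di Lorenzo [DL], completing work of Fulghesu and Viviani [FV].

In [V] and [EF], (1) is stated for $p=0$ or $p>2g$. The odd genus case is sometimes quoted for all $p\neq2$, for example in [Z, §1]. Cela and Landi [CL, Example 1.1], using an example of Tarini, observed that the envelope on which the proofs rest breaks down when $p=2g+1$. They therefore assume $p=0$ or $p>2g+2$.

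In characteristic $2$, Bertin [B] presented $\mathcal H_g$ as a quotient stack and computed its Picard group. He asked for the Chow ring of $\mathcal H_2$ [B, Remarque 5.5]. I know of no computation of $A^*(\mathcal H_g)$ in characteristic $2$ for any $g\geq 2$, and of no previous example in which (1) is shown to fail.

**We use (1) only for $k=\mathbb C$.**

### 1.2. New results

Write $v_p$ for the $p$-adic valuation.

**Theorem 1.1.** *Let $g\ge2$ and let $k$ be any field. If $p=0$, then (1) holds. If $p>0$, let $\kappa$ be the prime-to-$p$ part of $4g(g+1)(2g+1)$. Then*
$$A^*(\mathcal H_g)=R/(I_0+\kappa J),$$
*where $J$ is the following ideal.*

*(a) If $p$ is odd, put $v=v_p\bigl(g(g+1)(2g+1)\bigr)$. Then*
$$J=\bigl(p^{\,v-i}\,\delta^{\,p^{i-1}(p-1)/2}\ :\ 1\le i\le v\bigr).$$

*(b) If $p=2$ and $g$ is even, put $v=v_2(g)$. Then*
$$J=\bigl(2c_1,\ c_1c_2,\ c_1^{2^v}+2c_2^{2^{v-1}},\ c_2^{2^v},\ c_2^{g/2+1}\bigr)+\bigl(2^{v-s}c_2^{2^s}:0\le s\le v-2\bigr).$$

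*(c) If $p=2$ and $g$ is odd, put $v=v_2(g^2-1)-2$. Then*
$$J=\Bigl(c_3,\ \tau^2+\tfrac{g^2-1}{4}c_2,\ \tau c_2\Bigr)+\bigl(2^{v-s}c_2^{2^s}:1\le s\le v\bigr).$$

**Corollary 1.2.** *If $p>0$, the ring $A^*(\mathcal H_g)\otimes\mathbb F_p$ is finite. The presentation (1) holds if and only if $p$ does not divide $g(g+1)(2g+1)$.*

Thus the hypothesis $p>2g$ of [EF] is replaced by a necessary and sufficient one. When $p=2g+1$, the statement of [EF, Theorem 1.1] itself needs an extra relation.

**Corollary 1.3.** *Let $c_1,c_2$ be the Chern classes of the Hodge bundle. Then $A^*(\mathcal M_2)$ is the quotient of $\mathbb Z[c_1,c_2]/(10c_1,\,2c_1^2-24c_2)$ by the following additional relations.*

| characteristic | additional relations |
|---|---|
| $2$ | $15(c_1^2+2c_2),\ 15c_1c_2,\ 15c_2^2$ |
| $3$ | $40c_2$ |
| $5$ | $2c_1^4$ |
| any other | none |

Following [V, EF], we find the relations by constructing an envelope of a discriminant. The new ingredient is a family of envelope components lying over symmetric powers of the Frobenius twist of $\mathbb P^1$. We compute their classes by localization and estimate the $p$-adic valuations of the resulting sums. In two places we rule out relations by restricting to automorphism groups of curves, a device that Zeng [Z] uses in $K$-theory.

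## 2. Preliminaries

We use the equivariant Chow groups of [EG1]. We write $e(Q)$ for the top Chern class of a vector bundle $Q$.

### 2.1. The group

From now on $P=\mathbb P^1$ and $L=\mathcal O(n)$. Let $G=\operatorname{Aut}(P,L)=\mathrm{GL}_2/\mu_n$. The stack $BG$ classifies conics with a line bundle of degree $n$. By [AV], $G\cong \mathrm{GL}_2$ for even $g$, via $H^0(L\otimes\omega^{g/2})$. For odd $g$, $G\cong\mathbb G_m\times \mathrm{PGL}_2$.

Put $V_1=H^0(P,L)$ and $V_2=H^0(P,L^2)$. Let $T\subset G$ be the maximal torus fixing $0$ and $\infty$. Let $t$ be the weight of the affine coordinate $x$, and let $\lambda$ be the weight of $L|_0$. Then $A_T^*=\mathbb Z[\lambda,t]$. The monomial $x^i$ has weight $\lambda+it$ in $V_1$ and weight $2\lambda+it$ in $V_2$.

Restriction $R\to A^*_T$ sends
$$\sigma\mapsto2\lambda+nt,\qquad\delta\mapsto t^2,\qquad c_3\mapsto0.$$
The Weyl involution $\iota$ fixes $\sigma$ and sends $t$ to $-t$.

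**Lemma 2.1.** *We have $A_G^*=R$, except that $A_G^*=R/(c_3)=\mathbb Z[\tau,c_2]$ when $g$ is odd and $p=2$.*

*Proof.* The case of $\mathrm{GL}_2$ is standard. For $p\ne2$, we have $A^*_{\mathrm{PGL}_2}=\mathbb Z[c_2,c_3]/(2c_3)$ by [P, MV].

Let $p=2$. Let $\mathrm{GL}_3=\mathrm{GL}(V)$ act on $\operatorname{Sym}^2V^\vee\otimes\det V$, as in [DL, §1]. The smooth conics form an open orbit. Scalars act with weight one, so the stabilizer is the automorphism group $\mathrm{PGL}_2$ of the conic. Hence $A^*_{\mathrm{PGL}_2}$ is generated by the Chern classes of $V^\vee=H^0(\omega^{-1})$.

Since $\mathrm{PGL}_2$ has no nontrivial characters, $c_1=0$. In characteristic $2$ the vectors $\partial_x$ and $x^2\partial_x$ span a subrepresentation with trivial quotient, so $c_3=0$. Finally, $\mathbb Z[c_2]$ injects into $A_T^*$. ∎

### 2.2. The stack

If $p\ne2$, put $W=V_2$, and let $\Delta\subset W$ be the set of forms with a multiple root. Then $\mathcal H_g=[(W\smallsetminus\Delta)/G]$ by [AV].

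If $p=2$, put $W=V_1\oplus V_2$. Let $\Delta$ be the set of pairs $(h,f)$ for which the double cover $y^2+hy=f$ is not smooth. As in [B], the stack $[(W\smallsetminus\Delta)/G]$ classifies hyperelliptic curves together with a splitting of
$$0\to\mathcal O_P\to\pi_*\mathcal O_C\to L^{-1}\to0.$$
Since $H^1(P,L)=0$, this stack is a torsor over $\mathcal H_g$ under the vector bundle $V_1$. It therefore has the same Chow ring [K, Corollary 2.5.7].

In all cases, then,
$$A^*(\mathcal H_g)=R/I,$$
where $I$ is the preimage in $R$ of the image of $A_*^G(\Delta)\to A_G^*(W)=A_G^*$.

The defining relations show that $4g(g+1)(2g+1)$ kills each generator of $R/I_0$, and hence all elements of positive degree. So for $p>0$, Theorem 1.1 is equivalent to the following two statements:

- **(T)** $I=I_0$ after tensoring with $\mathbb Z_{(\ell)}$, for each prime $\ell\neq p$.
- **(W)** $I=I_0+J$ after tensoring with $\mathbb Z_{(p)}$.

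Put $\theta=\sigma^2+g(g+1)\delta$. Then
$$I_0=\begin{cases}\bigl(2(2g+1)\sigma,\ \theta-(2g+1)\sigma^2\bigr)&g\text{ even},\\ \bigl(2(2g+1)\sigma,\ 2\theta\bigr)&g\text{ odd}.\end{cases}\tag{2}$$

Let $\ell$ be an odd prime, and let $q$ be the $\ell$-part of $g(g+1)(2g+1)$. Since $R[\frac12]=\mathbb Z[\frac12][\sigma,\delta]$, equation (2) gives
$$(R/I_0)\otimes\mathbb Z_{(\ell)}=\begin{cases}\mathbb Z_{(\ell)}[\sigma]/(q\sigma)&\ell\mid 2g+1,\\ \mathbb Z_{(\ell)}[\delta]/(q\delta)&\text{otherwise}.\end{cases}\tag{3}$$

### 2.3. Two standard lemmas

**Lemma 2.2.** *Let $Z\to Y$ be a proper $G$-morphism. Suppose that for every field $K\supset k$, every $K$-point of $[Y/G]$ lifts to $[Z/G]$. Then $A_*^G(Z)\to A_*^G(Y)$ is surjective. If $p>0$ and lifts exist for all perfect $K$, the map is surjective after inverting $p$.*

*Proof.* Take a subvariety of a mixed quotient $(Y\times U)/G$, and lift its generic point to $(Z\times U)/G$. The closure of the lift maps onto the subvariety. Its degree is $1$ in the first case and a power of $p$ in the second. ∎

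**Lemma 2.3.** *Let $X$ be a smooth projective $G$-variety and $W\otimes\mathcal O_X\to Q$ a map of $G$-vector bundles. Let $Z\subset X\times W$ be its zero scheme. The image of $A^G_*(Z)\to A_G^*(W)$ contains all classes $\int_X\gamma\,e(Q)$ with $\gamma\in A_G^*(X)$. If the bundle map is surjective, the image consists of these classes.*

*Proof.* For the first assertion, use the localized top Chern class [F, §14.1]. In the surjective case, $Z$ is a vector bundle over $X$ with fundamental class $e(Q)$, and homotopy invariance applies. ∎

### 2.4. Four families of classes

For $p>0$, let $F\colon P\to P'$ be the relative Frobenius. It is $G$-equivariant, and the coordinate $x^p$ on $P'$ has weight $pt$.

For $p=2$, we have $L^2=F^*L'$, where $L'$ is the Frobenius twist of $L$. The $G$-line bundle $F_*\mathcal O_P/\mathcal O_{P'}$ has degree $-1$. Therefore
$$M=F_*(L^2)/L'$$
is a $G$-line bundle of degree $g$ on $P'$. The map $V_2\to H^0(M)$, $f\mapsto \bar f$, is surjective because $H^1(L')=0$. Locally, if $f=f_0(x^2)+xf_1(x^2)$, then $\bar f=f_1$ and $df=f_1(x^2)\,dx$.

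For $X=P$ or $P'$, let $X^{[r]}\cong\mathbb P^r$ be the space of effective divisors $D$ of degree $r\geq1$. For $\gamma\in A_G^*(X^{[r]})$, define $S_r(\gamma)$, $\Phi_r(\gamma)$, $\Psi_r(\gamma)$ and $N_r(\gamma)$ to be $\int_{X^{[r]}}\gamma\,e(Q_r)$, with $X$ and $Q_r$ as in the table below. The letter $w$ denotes the weight of the coordinate on $X$. All products start at $m=0$.

| class | $p$ | $X$ | $w$ | fibre of $Q_r$ at $D$ | $E_j=e(Q_j)$ at $D=j\cdot\infty$ |
|---|---|---|---|---|---|
| $S$ | $\neq2$ | $P$ | $t$ | $H^0(2D,L^2)$ | $\prod_{m<2j}(\sigma+(n-m)t)$ |
| $\Phi$ | odd | $P'$ | $pt$ | $H^0(F^*D,L^2)$ | $\prod_{m<pj}(\sigma+(n-m)t)$ |
| $\Psi$ | $2$ | $P'$ | $2t$ | $H^0(F^*D,L)\oplus H^0(D,M)$ | $\prod_{m<2j}\frac{\sigma+(n-2m)t}{2}\prod_{m<j}(\sigma+(g-2m)t)$ |
| $N$ | $2$ | $P$ | $t$ | $H^0(D,L)\oplus H^0(D,L^4\otimes\omega^2)$ | $\prod_{m<j}\frac{\sigma+(n-2m)t}{2}\,(2\sigma+(2g-m)t)$ |

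The $T$-fixed points of $X^{[r]}$ are the divisors $i\cdot0+j\cdot\infty$ with $i+j=r$. The tangent weights at such a point are $-w,\dots,-iw,w,\dots,jw$. Let $\gamma_{ij}\in A_T^*$ be the restriction of $\gamma$ there. The localization formula [EG2] gives, in the fraction field of $A^*_T$,
$$\int_{X^{[r]}}\gamma\,e(Q_r)=\sum_{i+j=r}\gamma_{ij}\,a_ib_j,\qquad b_j=\frac{E_j}{j!\,w^j},\quad a_i=\iota(b_i).\tag{4}$$

We have $\gamma_{ji}=\iota(\gamma_{ij})$ by $G$-equivariance. Moreover, all the $\gamma_{ij}$ are congruent modulo $w$, because this holds for the hyperplane class, which generates $A^*_T(X^{[r]})$ over $A_T^*$.

### 2.5. Binomial coefficients

For positive integers $B,r$ and a prime $p$,
$$v_p\binom Br\ge v_p(B)-v_p(r),\quad\text{with equality if }r\le p^{v_p(B)}.\tag{5}$$
This follows from $\binom Br=\frac Br\prod_{0<i<r}\frac{B-i}{i}$. Kummer's theorem on carries gives
$$v_p\binom{pB+a}{pr}=v_p\binom Br\qquad(0\le a<p).\tag{6}$$

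**Lemma 2.4.** *Let $B\ge1$ and $\nu=v_2(B)+1$. Let $\alpha_0=1$, and for $i\geq1$ let $\alpha_i\in\mathbb Z_{(2)}$ be a unit times $\binom Bi$. Let $r\ge1$ and $s=\lfloor\log_2r\rfloor$. If $\gamma_0,\dots,\gamma_r$ are integers with $\gamma_0\equiv\gamma_r\pmod2$, then*
$$v_2\Bigl(\sum_{i=0}^r\gamma_i\alpha_i\alpha_{r-i}\Bigr)\ge\nu-s.$$
*Equality holds if all $\gamma_i=1$ and $r=2^s$ with $s\le\nu$.*

*Proof.* The two end terms contribute $(\gamma_0+\gamma_r)\alpha_r$, which has valuation at least $\nu-s$ by (5). Every other term has a factor $\alpha_i$ with $1\le i\le r/2$. Then $v_2(i)\le s-1$, so $v_2(\alpha_i)\ge\nu-s$.

Now suppose that all $\gamma_i=1$ and $r=2^s$. If $s<\nu$, then $2\alpha_r$ has valuation exactly $\nu-s$, while the other terms have valuation at least $2(\nu-s)$. If $s=\nu$, the sum is congruent to $\alpha_{r/2}^2$ modulo $2$, and this is a unit by (5). ∎

## 3. Characteristic different from 2

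### 3.1. Square factors

For $1\le r\le n$, put $X_r=P\times P^{[r]}$ if $g$ and $r$ are both odd, and $X_r=P^{[r]}$ otherwise. Let $Z_r\subset X_r\times V_2$ be defined by $f|_{2D}=0$. It is the kernel of a surjection onto the pullback of the bundle $Q_r$ of type $S$. Let $I^{\rm sq}\subset I$ be the sum of the images of the groups $A_*^G(Z_r)$.

A $K$-point of $[\Delta/G]$ consists of a conic over $K$, a line bundle $L$ on it, and a section $f$ of $L^2$ whose zero scheme is not étale. Such a point lifts to some $[Z_r/G]$ if $f=0$ or if $\operatorname{div}f$ is nonreduced. Indeed, $f$ then vanishes on $2D$ for a closed point $D$ of degree $r\le n$, and a conic with a point of odd degree has a rational point.

Over a perfect field these are the only possibilities. Lemma 2.2 therefore gives
$$I=I^{\rm sq}\ \text{ if }p=0,\qquad I[1/p]=I^{\rm sq}[1/p]\ \text{ if }p>2.\tag{7}$$

**Proposition 3.1.** *If $p\ne2$, then $I^{\rm sq}=I_0$.*

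*Proof.* By (7) and the known case $k=\mathbb C$ of (1), it suffices to show that $I^{\rm sq}\subset R$ is independent of $k$.

If $g$ or $r$ is even, some product of powers of $L$ and $\omega$ has degree $r$. Then $X_r$ is the projectivization of its space of sections. Otherwise, $X_r$ is the projectivization of the $G$-bundle on $P$ with fibre $H^0(\mathcal O(rz))$ at $z$, and $A^*_G(P)=A^*_T$ is generated over $R$ by $c_1(\omega)$.

In each case $A_G^*(X_r)$ is generated as an $R$-algebra by first Chern classes of line bundles whose weights at the fixed points do not depend on $k$. By Lemma 2.3 and localization, the image of $I^{\rm sq}$ in $A_T^*$ does not depend on $k$. This settles even $g$, since $R$ then injects into $A_T^*$.

For odd $g$, the subgroup $2R$ injects into $A^*_T$, so it suffices to prove $I\subset2R$. Extending the field can only enlarge $I$, so we may take $k$ algebraically closed. Let
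$$\Gamma=\mu_2\times\langle x\mapsto-x,\ x\mapsto 1/x\rangle\subset\mathbb G_m\times\mathrm{PGL}_2.$$
As $\Gamma$-bundles, $L^2\cong\omega^{-n}$. A product of $n/2$ general sections of the form $(x^4+ax^2+1)\partial_x^{\otimes2}$ is a $\Gamma$-fixed point of $V_2\smallsetminus\Delta$. Hence $I$ maps to zero in $A_\Gamma^*/2=\mathbb F_2[z_0,z_1,z_2]$.

The representation $H^0(\omega^{-1})$ is the sum of the three nontrivial characters of the Klein group. So $\tau,c_2,c_3$ map to
$$z_0,\qquad z_1^2+z_1z_2+z_2^2,\qquad z_1z_2(z_1+z_2).$$
These are algebraically independent, and therefore $I\subset 2R$. ∎

This proves the theorem for $p=0$, and it proves (T) for odd $p$.

### 3.2. Inseparable factors

Let $p$ be odd.

**Proposition 3.2.** *The ideal $I$ is generated by $I_0$ and the classes $\Phi_r(\gamma)$ with $1\le r\le 2n/p$.*

*Proof.* For these $r$, the condition $f|_{F^*D}=0$ defines a subbundle $Z'_r\subset P'^{[r]}\times V_2$. It maps to $\Delta$. By Lemma 2.3, it contributes exactly the classes $\Phi_r(\gamma)$.

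By Lemma 2.2 and §3.1, it remains to lift the $K$-points for which $\operatorname{div}f$ is reduced but not étale. Such a divisor contains a closed point $z$ with $K(z)/K$ inseparable. The closed point $D=F(z)$ has residue field $K\cdot K(z)^p\subsetneq K(z)$. Thus
$$\deg z\ge p\deg D=\deg F^*D.$$
Since $z\le F^*D$ as divisors, we get $z=F^*D$. Hence $(D,f)$ is a lift. ∎

*Proof of (W) for odd $p$.* Tensor all rings with $\mathbb Z_{(p)}$. If $v=0$, then $I_0$ contains all elements of positive degree by (3), and there is nothing to prove. Assume $v\ge1$.

We have $A_T^*=R\oplus Rt$, so an ideal of $R$ is determined by its extension to $A_T^*$. Put $u=\sigma-nt$. Then
$$u(u+t)=\theta-(2g+1)\sigma t\in I_0A^*_T.$$

Let $H\subset P'^{[r]}$ be the hyperplane of divisors containing $0$. Every class $\gamma$ can be written $T$-equivariantly as $\gamma_0+[H]\gamma'$ with $\gamma_0\in A^*_T$. Along $H$, the bundle $Q_r$ surjects onto the constant bundle $H^0(2\cdot 0,L^2)$, whose top Chern class is $u(u+t)$. Hence
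$$\Phi_r(\gamma)\in\bigl(\Phi_r(1),\,u(u+t)\bigr),$$
and we need only compute $\Phi_r(1)$.

This is a homogeneous polynomial in $u,t$ of degree $d=(p-1)r$. Let $\varepsilon=(pr)!/(p^rr!)$, which is a $p$-adic unit. For $i\ge1$, the term $a_i$ in (4) vanishes at $u=0$ and at $u=-t$. At these two values $\Phi_r(1)$ therefore equals $b_r$, which is $\varepsilon\binom{2n}{pr}t^d$ and $\varepsilon\binom{2n-1}{pr}t^d$ respectively. Division by the monic polynomial $u(u+t)$ gives
$$\Phi_r(1)\equiv\varepsilon\left[\binom{2n}{pr}t^d+\binom{2n-1}{pr-1}u\,t^{d-1}\right]\pmod{u(u+t)}.$$

Substitute $u=\sigma-nt$ and use the identities
$$(pr-1)\binom{2n-1}{pr-1}=(2g+1)\binom{2n-2}{pr-2},\qquad n\binom{2n-1}{pr-1}=\frac{pr}2\binom{2n}{pr}.$$
The first shows that the term containing $\sigma$ lies in $I_0A_T^*$. The second then gives
$$\Phi_r(1)\equiv\varepsilon\Bigl(1-\frac{pr}2\Bigr)\binom{2n}{pr}\delta^{(p-1)r/2}\pmod{I_0A_T^*}.$$

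Exactly one of $2n,2n-1,2n-2$ is divisible by $p$. Write it as $pB$, so that $v_p(B)=v-1$. By (6),
$$I=I_0+\Bigl(\tbinom Br\delta^{(p-1)r/2}:1\le r\le B\Bigr).$$
By (5), the values $r=p^{i-1}$ with $1\le i\le v$ give the generators of $J$, up to units. Any other $r$ gives a multiple of the generator with $i=\min(v_p(r)+1,v)$. This proves Theorem 1.1(a). ∎

## 4. Characteristic 2: the discriminant

In §§4–5 we assume $p=2$. For odd $g$ we have $c_3\in I$ by Lemma 2.1, and we replace $R$ by $R/(c_3)$. Then $R=A^*_G$ injects into $A_T^*$ for all $g$, so formula (4) determines our classes.

**Proposition 4.1.** *The ideal $I$ is generated by $e(V_1)$, the classes $\Psi_r(\gamma)$ with $r\ge1$, and the classes $N_r(\gamma)$ with $1\le r\le n$.*

*Proof.* The transition functions of $L^2$ are squares, so $df$ is a well-defined section of $L^2\otimes\omega$. Also, $dh$ is a well-defined section of $L\otimes\omega$ on the zero scheme of $h$.

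A singular point of $y^2+hy=f$ is a solution of
$$h=0,\qquad y^2=f,\qquad y\,dh=df.$$
Thus, as in [B], a geometric point $(h,f)$ lies in $\Delta$ exactly when $h$ has a zero at which
$$\varphi=(df)^2+f\,(dh)^2$$
also vanishes. Let $\Delta'\subset\Delta$ be the closed subset where $h$, $dh$ and $df$ have a common zero. Equivalently, $\Delta'$ is the locus where the section $(h,\bar f)$ of $F_*L\oplus M$ has a zero on $P'$.

*Step 1: classes supported on $\Delta'$.* Since $\deg M>0$, the subspace $\{h=0\}$ lies in $\Delta'$. It contributes the ideal $(e(V_1))$.

Let $Z'_r\subset P'^{[r]}\times W$ be defined by $h|_{F^*D}=0$ and $\bar f|_D=0$. It maps to $\Delta'$. By Lemma 2.3, $\Psi_r(\gamma)\in I$ for every $r\geq 1$. For $2r\le n$ the map $W\to Q_r$ is surjective, so $Z'_r$ contributes exactly these classes.

Consider a $K$-point of $[\Delta'/G]$ with $h\ne0$. The zero scheme of $(h,\bar f)$ is nonempty, so it contains a closed point $D$. Since $h$ vanishes on $F^*D$, we have $2\deg D\le n$. By Lemma 2.2, the image of $A_*^G(\Delta')$ is generated by $e(V_1)$ and the classes $\Psi_r(\gamma)$.

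*Step 2: the nodal loci.* For $1\le r\le n$, let $Y_r\subset P^{[r]}\times W$ be the subbundle defined by $h|_D=0$. On $Y_r$, the expression $\varphi|_D$ is a section of the rank $r$ bundle with fibre $H^0(D,L^4\otimes\omega^2)$. Let $Z_r$ be its zero scheme, and let $\zeta_r\in A_*^G(Z_r)$ be its localized top Chern class.

The scheme $Z_r$ maps properly to $\Delta$, and $\gamma\cap\zeta_r$ pushes forward to $N_r(\gamma)$. Hence $N_r(\gamma)\in I$.

Let $Z_r^\circ\subset Z_r$ be the preimage of $\Delta\smallsetminus\Delta'$. We claim that every class in $A_*^G(Z_r^\circ)$ is the restriction of some $\gamma\cap\zeta_r$. Put
$$U_r=\{(D,h):h|_D=0,\ dh\text{ is nowhere zero on }D\}.$$
This is open in a vector bundle over $P^{[r]}$. At a point where $\varphi$ and $dh$ vanish, $df$ vanishes too. So $Z_r^\circ$ is an open subscheme of $Z_r|_{U_r}$.

Setting $y=df/dh$ on $D$ identifies the scheme $Z_r|_{U_r}$ with
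$$\{(D,h,y,f):(D,h)\in U_r,\ y\in H^0(D,L),\ f|_D=y^2,\ df|_D=y\,dh\}.$$
Over $U_r$ the divisor $D$ is étale, and $2r\le2n$. Hence the linear map
$$V_2\to H^0(D,L^2)\oplus H^0(D,L^2\otimes\omega),\qquad f\mapsto(f|_D,df|_D),$$
is surjective. It follows that $Z_r|_{U_r}$ is a torsor under a vector bundle over the space of triples $(D,h,y)$. That space is itself a vector bundle over $U_r$.

In particular, $Z_r|_{U_r}$ is smooth of codimension $r$ in $Y_r$, so $\zeta_r$ restricts to its fundamental class. By homotopy invariance and excision, $A_G^*(P^{[r]})\to A_G^*(Z_r^\circ)$ is surjective. This proves the claim.

*Step 3: conclusion.* At a $K$-point of $[(\Delta\smallsetminus\Delta')/G]$ we have $h\neq0$, and $\varphi$ vanishes at a closed point $D$ of $\operatorname{div}h$. This gives a lift to $[Z_r^\circ/G]$ with $r=\deg D\le n$.

By Lemma 2.2 and Step 2, any class on $\Delta$ agrees away from $\Delta'$ with a sum of pushforwards of classes $\gamma\cap\zeta_r$. The difference is supported on $\Delta'$, where Step 1 applies. ∎

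## 5. Characteristic 2: the relations

We take $\gamma$ homogeneous throughout. Then $\Psi_r(\gamma)$ has degree $2r+\deg\gamma$, and $N_r(\gamma)$ has degree $r+\deg\gamma$.

### 5.1. Low degrees

For type $N$ we have $b_1=(\theta+(2g+1)\sigma t)/t$. Identify $A_G^*(P)$ with $A^*_T$ by restriction to $\infty$. As an $R$-module it is generated by $1,t$ for odd $g$, and by $1,(t-\sigma)/2$ for even $g$. Formula (4) gives
$$N_1(1)=2(2g+1)\sigma,\qquad N_1(t)=2\theta.$$
Comparing with (2), we see that **the classes $N_1(\gamma)$ generate $I_0$**. In particular $I_0\subset I$.

The dual of $F_*\mathcal O_P/\mathcal O_{P'}$ is a $G$-line bundle of degree $1$ on $P'$. Its first Chern class $\xi$ restricts to $t$ at $\infty$, and $1,\xi$ is an $R$-basis of $A_G^*(P')$. For type $\Psi$ we have $b_1=z(z^2-t^2)/(8t)$, where $z=\sigma+gt$. So the classes $\Psi_1(\gamma)$ are generated by
$$\rho_2=\Psi_1(1)=\frac g4\bigl(3\sigma^2+(g^2-1)\delta\bigr),\qquad \rho_3=\Psi_1(\xi)=\frac\sigma4\bigl(\sigma^2+(3g^2-1)\delta\bigr).\tag{8}$$

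Finally, for type $N$ we have
$$b_2=\frac{z(z^2-t^2)(2z-t)}{4t^2},\qquad a_1b_1=-\frac{(\sigma^2-n^2t^2)(\sigma^2-g^2t^2)}{t^2}.$$
Therefore
$$\begin{aligned}N_2(1)&=\Bigl(8g^2+\frac g2\Bigr)\sigma^2+\Bigl(\frac{g(2g-1)(g^2-1)}2-g^2n^2\Bigr)\delta\\&=2(2g-1)\rho_2-g(g+1)\theta+3g(2g+1)\sigma^2\ \in\ I_0+(\rho_2).\end{aligned}\tag{9}$$
The membership holds because $2\theta\in I_0$, $g(g+1)$ is even, and $g\sigma\in2R$.

### 5.2. Proof of (T)

Let $\ell$ be an odd prime and let $q$ be as in (3). We must show that $I\subset I_0$ after localizing at $\ell$. We may assume that $q>1$ and that $k$ is algebraically closed.

Write $A^*_{\mu_q}=\mathbb Z[\eta]/(q\eta)$. Define $\mu_q\to T$ by $t\mapsto\eta$ and by the value of $\lambda$ in the table. In the second row, $H$ is a squarefree polynomial of degree $n/q$ with $H(0)\ne0$.

| case | image of $\lambda$ | $h$ | $f$ |
|---|---|---|---|
| $q$ divides $2g+1$ | $0$ | $1$ | $x^{2g+1}$ |
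| $q$ divides $g+1$ | $0$ | $H(x^q)$ | $1$ |
| $q$ divides $g$ | $-\frac{q+1}2\eta$ | $x^{(q+1)/2}$ | $x+x^{2g+1}$ |

The weights in §2.1 show that $\mu_q$ fixes $(h,f)$. In the first and third rows, every zero of $h$ on $P$ is a simple zero of $f$. In the second row, $h$ has simple zeros and $\varphi=(dh)^2$ there. So $(h,f)\notin\Delta$ in each case, and $I$ maps to zero in $A^*_{\mu_q}$.

On the other hand, $\delta\mapsto\eta^2$ in all rows. In the first row $\sigma\mapsto n\eta$, with $n$ prime to $q$. By (3), the ring $(R/I_0)\otimes\mathbb Z_{(\ell)}$ injects into $A^*_{\mu_q}\otimes\mathbb Z_{(\ell)}$. This proves (T). ∎

### 5.3. Coefficients of powers of $c_2$

For the rest of §5, tensor all rings with $\mathbb Z_{(2)}$ and put $\mathfrak a=I_0+J$. We must prove $I=\mathfrak a$.

The *pure coefficient* of a homogeneous element of $R$ is its coefficient of $c_2^d$ if its degree is $2d$, and zero if its degree is odd. Up to sign, it is obtained by evaluating at
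$$(\sigma,t)=(0,2)\quad(g\text{ even}),\qquad(\sigma,t)=(0,1)\quad(g\text{ odd}).\tag{10}$$
Under (10), $\lambda$ is an integer, so all $\gamma_{ij}$ become integers. Also $\gamma_{r0}=\pm\gamma_{0r}$, by Weyl symmetry.

Put $B=g/2$ for even $g$, and $B=\lfloor n/4\rfloor$ for odd $g$. In both cases $B\geq 1$, and $v_2(B)+1$ is the number $v$ of Theorem 1.1.

For type $\Psi$, the evaluation (10) gives $a_j=b_j$, with
$$b_j=\binom{g/2}{j}\prod_{m<2j}(n-2m)\quad(g\text{ even}),\qquad b_j=\binom{n/2}{2j}\frac{(2j)!}{2^jj!}\prod_{m<j}(g-2m)\quad(g\text{ odd}).$$
In both cases $b_j$ is a unit times $\binom Bj$; for odd $g$ this uses (6). Lemma 2.4 now gives the following.

**Lemma 5.1.** *The pure coefficient of $\Psi_r(\gamma)$ has valuation at least $v-\lfloor\log_2r\rfloor$. For $0\le s\le v$, the pure coefficient of $\Psi_{2^s}(1)$ has valuation exactly $v-s$.* ∎

For type $N$, the evaluation (10) gives $a_j=(-1)^jb_j$, with
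$$b_j=\binom{2g}j\prod_{m<j}(n-2m)\qquad(g\text{ even}),\tag{11}$$
$$b_j=\binom{2g}j\prod_{m<j}\Bigl(\frac n2-m\Bigr)=\binom{n/2}j\prod_{m<j}(2g-m)\qquad(g\text{ odd}).\tag{12}$$

### 5.4. Proof of (W) for odd $g$

Here $I_0=(4\tau,\,2nc_2)$. Put $\beta=\tau^2+\frac{g^2-1}4c_2$. By (8),
$$\rho_2\equiv-g\beta\pmod{4\tau},\qquad\rho_3=2\tau\beta-(2g^2-1)\tau c_2.$$
Hence $(4\tau,\rho_2,\rho_3)=(4\tau,\beta,\tau c_2)$. This ideal lies in both $I$ and $\mathfrak a$. It contains every monomial of degree at least $3$ that is divisible by $\tau$. So in degree at least $3$, membership in either $I$ or $\mathfrak a$ depends only on the pure coefficient.

Lemma 5.1 now gives $2^{v-s}c_2^{2^s}\in I$ for $1\le s\le v$. Thus $\mathfrak a\subset I$.

For the reverse inclusion we check the generators in Proposition 4.1. By §5.1, the classes $N_1(\gamma)$, $\Psi_1(\gamma)$ and $N_2(1)$ lie in $\mathfrak a$. All remaining generators have degree at least $3$.

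- The class $e(V_1)$ is divisible by $\tau$, which is the middle weight of $V_1$.
- For $r\ge2$, the class $\Psi_r(\gamma)$ has degree at least $2r$. By Lemma 5.1, its pure term is a multiple of $2^{v-s}c_2^{2^s}$, where $s=\min(v,\lfloor\log_2r\rfloor)\geq1$.
- By (12), each $b_j$ of type $N$ with $j\ge1$ is divisible by $2$ and by $n/2$. Since $\gamma_{r0}=\pm\gamma_{0r}$, formula (4) shows that the pure coefficient of $N_r(\gamma)$ is divisible by $4$ and by $n$. If $n\equiv2\pmod4$, then $4c_2\in I_0$. If $4\mid n$, then $v_2(n)=v+1$, so $nc_2^2\in J$.

All generators therefore lie in $\mathfrak a$. This proves Theorem 1.1(c). ∎

### 5.5. Proof of (W) for even $g$

Here $g=2B$ and $2c_1\in I_0$. By (8),
$$\rho_2=B(2B^2+1)c_1^2-g(g^2-1)c_2,\qquad\rho_3=c_1(c_2+3B^2\delta).$$
So $\rho_3-c_1\rho_2\equiv c_1c_2$ modulo $2c_1$. The ideal $\mathfrak b=(2c_1,c_1c_2)$ therefore lies in both $I$ and $\mathfrak a$.

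Modulo $\mathfrak b$, a homogeneous element of degree $D>0$ is determined by its pure coefficient and by the parity of its coefficient of $c_1^D$. The latter coefficient is obtained by evaluating at $\sigma=t=1$.

For type $N$ this evaluation gives
$$a_j=\pm\binom Bj\prod_{m<j}(2g-2-m),\qquad b_j=\binom{B+1}j\prod_{m<j}(2g+2-m).$$
These are even for $j\ge1$. So the coefficient of $c_1^D$ in $N_r(\gamma)$ is even.

For type $\Psi$ the same evaluation gives $a_j\equiv\binom B{2j}$ and $b_j\equiv\binom{B+1}{2j}$ modulo $2$. By (6) and Vandermonde's identity,
$$\sum_{i+j=r}a_ib_j\equiv\sum_{i+j=r}\binom{\lfloor B/2\rfloor}i\binom{\lfloor (B+1)/2\rfloor}j=\binom Br\pmod2.\tag{13}$$
The $\gamma_{ij}$ are all congruent modulo $2t$. Hence the coefficient of $c_1^D$ in $\Psi_r(\gamma)$ is even whenever $\binom Br$ is even. By (5), $\binom Br$ is even for $1\le r<2^{v-1}$ and odd for $r=2^{v-1}$.

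*The inclusion $\mathfrak a\subset I$.* By (13) and Lemma 5.1, there are units $\varepsilon_s$ with
$$\Psi_{2^s}(1)\equiv\binom B{2^s}c_1^{2^{s+1}}+\varepsilon_s2^{v-s}c_2^{2^s}\pmod{\mathfrak b}\qquad(0\le s\le v).$$
For $s\le v-2$, this gives $2^{v-s}c_2^{2^s}\in I$. For $s=v-1$, the class is congruent to a unit times $c_1^{2^v}+2c_2^{2^{v-1}}$. Multiplying by $c_1$ gives $c_1^{2^v+1}\in I$. The case $s=v$ then gives $c_2^{2^v}\in I$.

Pairing the weights of $V_1$ under $\iota$, we also find
$$e(V_1)=\prod_{j=0}^{B}\bigl((2j+1)^2c_2-j(j+1)c_1^2\bigr)\equiv(\text{unit})\cdot c_2^{B+1}\pmod{\mathfrak b}.$$
Thus $\mathfrak a\subset I$. These formulas also show that $e(V_1)$ and $\Psi_{2^{v-1}}(1)$ lie in $\mathfrak a$.

*The inclusion $I\subset\mathfrak a$.* From its generators, $\mathfrak a$ contains:

1. $c_1^D$ for all $D>2^v$;
2. $2^{\max(v-s,0)}c_2^d$ whenever $s\geq0$ and $d\ge2^s$, except when $(s,d)=(v-1,2^{v-1})$;
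3. $4c_2^{2^{v-1}}$.

Consider $\Psi_r(\gamma)$, of degree $D\ge2r$. The case $r=2^{v-1}$, $\deg\gamma=0$ was treated above, so exclude it. If the coefficient of $c_1^D$ is odd, then $r\ge2^{v-1}$. Hence $D>2^v$, and item 1 applies. The pure term lies in $\mathfrak a$ by Lemma 5.1 and item 2 with $s=\lfloor\log_2r\rfloor$.

Finally consider $N_r(\gamma)$. Only its pure term matters, so suppose that its degree is $2d\ge r$. By (11), we may apply Lemma 2.4 with $2g$ in place of $B$, absorbing the signs into the $\gamma_i$. The pure coefficient has valuation at least
$$v+2-\lfloor\log_2r\rfloor\ \ge\ v+1-\lfloor\log_2d\rfloor.$$
So $N_r(\gamma)\in\mathfrak a$ by items 2 and 3. This proves Theorem 1.1(b) and completes the proof of the theorem. ∎

## 6. The corollaries

*Proof of Corollary 1.2.* For odd $p$, the class $\delta$ is nilpotent in $A^*(\mathcal H_g)\otimes\mathbb F_p$, by (3) if $v=0$ and by Theorem 1.1(a) otherwise. So is $\sigma$, since $\sigma^2=-g(g+1)\delta$ there. For $p=2$, parts (b) and (c) show that all generators are nilpotent modulo $2$. This proves finiteness.

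If $p>0$ does not divide $g(g+1)(2g+1)$, then $p$ is odd and $J=0$, so (1) holds. If $p$ does divide it, then $(R/I_0)\otimes\mathbb F_p$ is infinite. This follows from (3) for odd $p$, and from $I_0\subset2R$ for $p=2$. So (1) fails. ∎

*Proof of Corollary 1.3.* For $g=2$, the bundle $H^0(L\otimes\omega)$ is the Hodge bundle, and $4g(g+1)(2g+1)=120$. For $p=2,3,5$ we have $v=1$ and $\kappa=15,40,24$ respectively.

The case $p=2$ is immediate. For $p=3$, the new relation is $40\delta\equiv-40c_2$ modulo $I_0$. For $p=5$, the new relation is $24\delta^2$. Both this class and $2c_1^4$ generate the $5$-primary part of $R/I_0$ in degree $4$, which is $\mathbb Z/5$ by (3). ∎

**Remark.** The failure of (1) for $\mathcal M_2$ can be checked independently by a standard argument. Let $\mathbb E$ be the Hodge bundle. In characteristic $p$, the relative de Rham cohomology $H^1_{\rm dR}$ has two filtrations. The Hodge filtration has graded pieces $\mathbb E$ and $\mathbb E^\vee$. The conjugate filtration has their Frobenius pullbacks as graded pieces. Comparing Chern classes gives
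$$(p^2-1)(c_1^2-2c_2)=0,\qquad(p^4-1)c_2^2=0.$$
Both relations are consistent with Corollary 1.3, and for $p=2$ the first is exactly $\rho_2$. For $p=2,3,5$, the second does not hold in $\mathbb Z[c_1,c_2]/(10c_1,\,2c_1^2-24c_2)$.
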